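\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cv}{\mathcal{C}_{\rm van}}
\newcommand{\Cd}{\mathcal{C}_{\rm dec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp criteria for ground states]{Sharp criteria for ground states of nonlinear Schr\"odinger systems with mixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground states of the $k$-coupled system
\[
-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{ij}u_i^2u_j,\qquad u_j>0\quad\text{in }\R^N,\ N\le3,
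\]
with couplings of both signs. We give an existence criterion which holds for couplings of arbitrary size and is also necessary for almost every coefficient matrix. If the components with the smallest $\lambda_j$ attract all the others, the only obstruction is the vanishing of a component. When the attractive couplings lie below an explicit bound, we determine the sign patterns for which a ground state exists always, sometimes, or never. For small couplings, in almost every direction, existence is equivalent to a finite-dimensional maximization problem having a solution. For $k=3$ we obtain an exact threshold in the repulsive coupling, and ground states with two large attractive couplings. In particular, the block decomposition condition proposed by Wei and Wu is neither necessary nor sufficient.

\medskip
\noindent{\bf Keywords:} Schr\"odinger system; ground state; mixed couplings; concentration-compactness; Morse index.

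\noindent{\bf AMS} Subject Classification: 35B09; 35J47; 35J50.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the system
\begin{equation}\label{sys}
\left\{\begin{aligned}&-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{ij}u_i^2u_j\quad\text{in }\R^N,\\
&u_j>0,\quad u_j\in H^1(\R^N),\quad j=1,\dots,k.\end{aligned}\right.
\end{equation}
Here $N\le3$, $k\ge2$, $\lambda_j>0$, and the coefficient matrix $\Theta=(\beta_{ij})$ is symmetric with $\beta_{jj}=\mu_j>0$.

Solutions of \eqref{sys} describe standing waves in mixtures of Bose--Einstein condensates and in nonlinear optics. Two components attract if $\beta_{ij}>0$ and repel if $\beta_{ij}<0$. For couplings of one sign there is a large literature; see \cite{LW,AC,Si} and the recent paper \cite{BHW}. When $k\ge3$ the couplings may be {\bf mixed}. Most work on that case recovers compactness from a bounded domain or from a symmetry \cite{SW,So,ST,BSW,CP,ACS}. We assume neither.

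Let $\cH=H^1(\R^N)^k$, $\|u_j\|_{\lambda_j}^2=\int|\nabla u_j|^2+\lambda_ju_j^2$ and $\|u\|^2=\sum_j\|u_j\|_{\lambda_j}^2$. Put
\[
a_j(u)=\|u_j\|_{\lambda_j}^2,\qquad M_{ij}(u)=\beta_{ij}\|u_iu_j\|_2^2,\qquad \G_j(u)=a_j(u)-\sum_iM_{ij}(u).
\]
The energy, the Nehari set and the least energy value are
\begin{gather*}
\E(u)=\frac12\|u\|^2-\frac14\sum_{i,j}M_{ij}(u),\\
\cN=\{u\in\cH: u_j\ne0,\ \G_j(u)=0\text{ for all }j\},\qquad \C=\inf_\cN\E.
\end{gather*}
As in \cite{LW,WW}, a {\bf ground state} is a solution of \eqref{sys} with energy $\C$. We write $\C_I$ for the least energy value of the subsystem with indices in $I$, and abbreviate $\C_{\{j\}}$, $\C_{\{i,j\}}$ to $\C_j$, $\C_{ij}$. Let $w_j$ be the positive radial solution of $-\Delta w+\lambda_jw=\mu_jw^3$ in $H^1(\R^N)$, which is unique \cite{K}, and set
\[
g_{ij}(y)=\int_{\R^N}w_i^2(x)w_j^2(x-y)\,dx,\qquad
\bar\beta_{ij}=\frac{(\lambda_i\lambda_j)^{1-N/4}}{\sum_{l}\lambda_l^{2-N/2}/\mu_l}.
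\]

Lin and Wei \cite{LW} and Soave and Tavares \cite{ST} proved nonexistence results for attractive groups which repel one another. Wei and Wu \cite{WW} took up the remaining, ``total-mixed'', case. Their idea is that the decay rates $\sqrt{\lambda_j}$ decide the force between distant groups. They merge attracting groups recursively, and they expect a ground state to exist exactly when every such process ends with one block (``all eventual block decompositions have degree one''). Their main result \cite[Theorem 3.1]{WW} asserts existence under this condition when each attractive coupling is either small or, inside a block, large. It also asserts nonexistence along certain one-parameter families. We know of no later improvement. We quote \cite{WW} from its arXiv version of March 2019; the journal version may differ.

Our results can be summarized as follows.
\begin{enumerate}
\item[$(1)$] A criterion valid for couplings of any size is necessary and sufficient for almost every $\Theta$ (Theorem \ref{main}).
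\item[$(2)$] The right condition on the signs is that {\bf the most slowly decaying components attract all the others}. It yields ground states for arbitrarily strong repulsion (Theorem \ref{blocks}), and no weaker sign condition does (Theorem \ref{signs}).
\item[$(3)$] For small couplings the problem reduces, in almost every direction, to an explicit finite-dimensional one (Theorem \ref{small}).
\item[$(4)$] The degree-one condition of \cite{WW} is neither necessary nor sufficient (Remarks \ref{rem3} and \ref{remk}).
\end{enumerate}

\section{Statements of main results when $k=3$}
We begin with the total-mixed case for three components: $\beta_{12},\beta_{13}>0\ge\beta_{23}$. By symmetry we may assume $\lambda_2\le\lambda_3$.

\begin{theorem}\label{three}
Let $k=3$, $\lambda_2\le\lambda_3$ and $0<\beta_{1j}<\bar\beta_{1j}$ for $j=2,3$. There is $\beta_*=\beta_*(\beta_{12},\beta_{13})\in[-\infty,0)$ such that \eqref{sys} has a ground state, of Morse index $3$, for $\beta_*<\beta_{23}\le0$, and has none for $\beta_{23}<\beta_*$. Moreover:
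\begin{enumerate}
\item[$(1)$] $\beta_*=-\infty$ if $\lambda_1<\lambda_2$, and also if $\lambda_1=\lambda_2<\lambda_3$ and $\C_{13}+\C_2\le\C_{12}+\C_3$.
\item[$(2)$] If $\lambda_1>\lambda_2$ or $\lambda_1=\lambda_2=\lambda_3$, there is $C>1$ such that, for all small $\beta_{12},\beta_{13}$,
\[
C^{-1}\min\{\beta_{12},\beta_{13}\}\le-\beta_*\le C\min\{\beta_{12},\beta_{13}\}.
\]
The same holds if $\lambda_1=\lambda_2<\lambda_3$ and $\beta_{13}g_{13}(0)\le\tau\beta_{12}g_{12}(0)$ with a fixed $\tau<1$.
\end{enumerate}
\end{theorem}

When both attractive couplings are large, the condition on the $\lambda_j$ becomes weaker. In particular it allows $\lambda_1=\lambda_2=\lambda_3$.

\begin{theorem}\label{strong}
Let $k=3$ and $\lambda_1<4\min\{\lambda_2,\lambda_3\}$. There is $\widehat\beta>0$ with the following property. For all $\beta_{12},\beta_{13}>\widehat\beta$ there is $K>0$ such that \eqref{sys} has a ground state, of Morse index $2$, for every $\beta_{23}<-K$.
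\end{theorem}

\begin{remark}\label{rem3}
$(a)$ In \cite[Theorem 2.1]{WW}, nonexistence is stated only when $|\beta_{23}|$ is small and exceeds \emph{both} attractive couplings by a power of the small parameter. Theorem \ref{three} gives the true order of the threshold. The regime of Theorem \ref{strong} is not treated in \cite{WW}.

$(b)$ If $\lambda_2<\lambda_1<\lambda_3$, the long-range force between the blocks $\{1,2\}$ and $\{3\}$ is repulsive. Ground states nevertheless exist for $\beta_*<\beta_{23}<0$. So degree one is not necessary.

$(c)$ If $\lambda_1=\lambda_2<\lambda_3$ and $\beta_{12}\ll\beta_{13}\ll1$, then $\C_{13}+\C_2<\C_{12}+\C_3$ by Lemma \ref{expansion}, so $\beta_*=-\infty$. This case must be removed from part (4) of \cite[Theorem 2.1]{WW}.
\end{remark}

\section{Statements of main results in the general case}
We introduce the levels at which a component vanishes and at which two components decouple:
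\begin{align*}
\Cv&=\lim_{\eps\to0}\inf\{\E(u):u\in\cN,\ \min_j\|u_j\|_4<\eps\},\\
\Cd&=\lim_{\eps\to0}\inf\{\E(u):u\in\cN,\ \min_{i,j}\|u_iu_j\|_2<\eps\}.
\end{align*}
Since $i=j$ is allowed, $\C\le\Cd\le\Cv\le\infty$. The {\bf attraction graph} has vertices $1,\dots,k$ and an edge $ij$ whenever $\beta_{ij}>0$. We call $l$ a {\bf slowest index} if $\lambda_l=\min_j\lambda_j$. Our sign condition is
\begin{equation}\tag{A}\label{A}
\beta_{lj}>0\quad\text{for every slowest index $l$ and every $j$}.
\end{equation}

\begin{theorem}\label{main}
Fix $\lambda_1,\dots,\lambda_k>0$.
\begin{enumerate}
\item[$(1)$] The set of matrices $\Theta$ with $\C<\Cd$ is open. For each of them \eqref{sys} has a ground state, and the Morse index of any ground state $u$ is the number of positive eigenvalues of $M(u)$.
\item[$(2)$] Conversely, for Lebesgue almost every $\Theta$, the existence of a ground state implies $\C<\Cd$.
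\item[$(3)$] Suppose that \eqref{A} holds, or that all $\beta_{ij}\ge0$ and the attraction graph is connected. Then $\C<\Cv$ implies $\C<\Cd$.
\end{enumerate}
In particular, for almost every $\Theta$ satisfying \eqref{A}, a ground state exists if and only if $\C<\Cv$.
\end{theorem}

We next give explicit conditions for $\C<\Cv$. For $I\subset\{1,\dots,k\}$ let $u_I=(u_j)_{j\in I}$, $Q_I(u)=\sum_{i,j\in I}M_{ij}(u)$ and
\[
d_I=\inf\Big\{\frac{\|u_I\|^4}{4Q_I(u)}:Q_I(u)>0\Big\}.
\]
Given $\theta\in[0,1)$, we call $I$ {\bf $\theta$-coherent} if it is a singleton or if $d_I\le\theta^2d_{I\setminus\{j\}}$ for all $j\in I$.

\begin{theorem}\label{blocks}
Let $\{1,\dots,k\}$ be partitioned into $m$ blocks, all $\theta$-coherent. Assume $\beta_{ij}<(1-\theta)\bar\beta_{ij}$ whenever $i$ and $j$ lie in different blocks. Then $\C<\Cv$, and every ground state has Morse index $m$. Consequently, if \eqref{A} holds, a ground state of Morse index $m$ exists, however strong the repulsion between blocks is.
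\end{theorem}

With singletons and $\theta=0$ the hypothesis reads
\begin{equation}\tag{W}\label{W}
\beta_{ij}<\bar\beta_{ij}\quad\text{for all }i\ne j.
\end{equation}

\begin{theorem}\label{signs}
Fix $\lambda_j,\mu_j$ and the signs of the couplings $\beta_{ij}\ne0$. Among the matrices with these signs which satisfy \eqref{W}, exactly one of the following occurs.
\begin{enumerate}
\item[$(1)$] \eqref{A} holds, and every matrix has a ground state.
\item[$(2)$] The attraction graph is disconnected, and no matrix has a ground state.
\item[$(3)$] The attraction graph is connected and \eqref{A} fails. Then existence and nonexistence both occur, for arbitrarily small couplings.
\end{enumerate}
The nonexistence in $(2)$ also holds if \eqref{W} is replaced by positive definiteness of $\Theta$.
\end{theorem}

In case $(3)$ the sizes of the couplings matter. For $b=(b_{ij})_{i<j}$ and $y\in(\R^N)^k$ define
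\[
F_b(y)=\sum_{i<j}b_{ij}g_{ij}(y_i-y_j),\qquad\Phi(b)=\sup F_b.
\]

\begin{theorem}\label{small}
Fix $\lambda_j,\mu_j$. For almost every $b$ there is $\delta_0>0$ such that, for $0<\delta<\delta_0$, the system with $\beta_{ij}=\delta b_{ij}$ $(i<j)$ has a ground state if and only if $F_b$ attains its supremum.
\end{theorem}

\begin{remark}\label{remk}
$(a)$ The strongly attractive blocks of \cite{WW} are coherent. A pair is $\frac12$-coherent for large $\beta_{ij}$, because $d_{\{i,j\}}\to0$. Suppose $|I|=n\ge3$, the $\lambda_j$ agree on $I$, and the inner couplings equal $\beta$. The H\"older and Sobolev inequalities, with equality for equal multiples of $w_j$, give $d_I/d_{I\setminus\{j\}}\to n(n-2)/(n-1)^2<1$ as $\beta\to\infty$. This is stable under small relative changes of the coefficients.

$(b)$ Degree one is not sufficient. Let $k=4$, $\lambda_1<\min\{\lambda_2,\lambda_3,\lambda_4\}$ and
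\[
\beta_{12}=\beta_{13}=\delta,\quad\beta_{14}=-\delta^2,\quad\beta_{34}=\delta^3,\quad\beta_{23}=\beta_{24}=-\delta^3.
\]
The only optimal block decomposition in the sense of \cite{WW} is $\{1,2\},\{3,4\}$. The force between these blocks is attractive, since its leading coefficient is $C\beta_{13}+C'\beta_{14}>0$. Yet the proof of Theorem \ref{signs} shows that there is no ground state for small $\delta$. So \cite[Theorem 3.1(1)]{WW} needs a further hypothesis, such as \eqref{A}.

$(c)$ The null set in Theorem \ref{main}(2) cannot be dropped. If all $\lambda_j$ agree and all entries of $\Theta$ agree, then $(\sqrt{t_j}w_1)_j$ is a ground state whenever $t_j>0$ and $\sum t_j=1$. Hence $\C=\Cv$.

$(d)$ Some questions remain open here. We do not compute $\Cv$ for general $\Theta$. We do not know whether a disconnected attraction graph excludes ground states for every $\Theta$, or whether the factor $4$ in Theorem \ref{strong} is optimal.

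$(e)$ Block Nehari sets, and a constant similar to $\bar\beta_{ij}$, come from \cite{So,ST}. Estimates of exponentially small interactions go back to \cite{BL} and, for \eqref{sys}, to \cite{LW,WW}. The use of almost everywhere differentiability recalls \cite{St}. For synchronized solutions of attractive systems, a similar formula for the Morse index is proved in \cite{BHW}. We proceed differently from \cite{WW} by relaxing the Nehari constraints (Lemma \ref{relax}), so that $M(u)$ need not be definite.
\end{remark}

Section 4 proves the results of this section, and Section 5 those of Section 2.

\medskip
\noindent{\bf Notations.} Inequalities between vectors or matrices are entrywise, and $\one=(1,\dots,1)$. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Further, $\beta^\pm=\max\{\pm\beta,0\}$, $\nu_j=\sqrt{\lambda_j}$ and $\omega_j(x)=(1+|x|)^{-(N-1)/2}e^{-\nu_j|x|}$. We pass to subsequences without comment.

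\section{The $k$-coupled system}

\subsection{Some preliminaries}
Let $S_j=\inf\|\phi\|_{\lambda_j}^2/\|\phi\|_4^2$ and $\Lambda=\sum_jS_j^2/\mu_j$. Then $4\C_j=S_j^2/\mu_j$. By scaling, $S_j$ is proportional to $\lambda_j^{1-N/4}$, so $\bar\beta_{ij}=S_iS_j/\Lambda$. Also
\begin{equation}\label{holder}
\|u_iu_j\|_2^2\le\|u_i\|_4^2\|u_j\|_4^2\le a_i(u)a_j(u)/(S_iS_j).
\end{equation}
On $\cN$ we have $4\E(u)=\|u\|^2=\one\cdot M(u)\one$. Replacing each $u_j$ by $|u_j|$ changes neither $a$ nor $M$. Critical points of $\E$ lie in $H^2$, hence are continuous and tend to $0$ at infinity. Each component of a nonnegative critical point is zero or positive.

For $t\in[0,\infty)^k$ put $t\star u=(\sqrt{t_j}u_j)_j$. Then, with $a=a(u)$ and $M=M(u)$,
\[
\E(t\star u)=f(t):=\tfrac12a\cdot t-\tfrac14t\cdot Mt .
\]

\begin{lemma}\label{relax}
Let $v\in\cH$ have no zero component, and let $t\ge0$ satisfy $M(v)t\ge a(v)$. For every $\eps>0$ there is $u\in\cN$ with $\|u-t\star v\|_4<\eps$ and $|4\E(u)-t\cdot M(v)t|<\eps$.
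\end{lemma}
\begin{proof}
Replacing $t$ by $t^\eta=(1+\eta)t+\eta^2\one$ with $\eta>0$ small, we may assume $t>0$ and $M(v)t>a(v)$. Then $z=t\star v$ has $\G_j(z)<0$ for all $j$.

Fix $0\ne\chi\in C_c^\infty$ and let $\phi_n$ be the multiple of $\chi(x)\sin(nx_1)$ with $\|\nabla\phi_n\|_2=1$. Then $\phi_n\to0$ weakly in $H^1$ and strongly in $L^2\cap L^4$. Hence
\[
\G_j\big(z+(s_1\phi_n,\dots,s_k\phi_n)\big)=\G_j(z)+s_j^2+o(1)
\]
uniformly for $s\in[0,L]^k$. For $L$ and then $n$ large, this is negative on the face $s_j=0$ and positive on the face $s_j=L$. The Poincar\'e--Miranda theorem gives a common zero $u$, which tends to $z$ in $L^4$ as $n\to\infty$. So $u\in\cN$ and $4\E(u)=\one\cdot M(u)\one\to t\cdot M(v)t$.
\end{proof}

We call $(a,M)$ an {\bf admissible pair} if $a>0$ and $(a,M)=\lim(a(v_n),M(v_n))$ for some $v_n\in\cH$.

\begin{lemma}\label{proj}
Let $(a,M)$ be admissible, with $f$ as above.
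\begin{enumerate}
\item[$(i)$] If $t\ge0$ and $Mt\ge a$, then $4\C\le t\cdot Mt$. If some $t_j=0$, then also $4\Cv\le t\cdot Mt$.
\item[$(ii)$] If $M$ is invertible, $r=a-M\one$ and $\one+M^{-1}r\ge0$, then $\C\le f(\one)+\frac14r\cdot M^{-1}r$.
\item[$(iii)$] If $f$ attains its maximum on $[0,\infty)^k$, then $\C\le\max f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, apply Lemma \ref{relax} to $v_n$ and $t^\eta$, and let $n\to\infty$, $\eta\to0$. In $(ii)$, $t=\one+M^{-1}r$ solves $Mt=a$, and $\frac14t\cdot Mt=f(t)=f(\one)+\frac14r\cdot M^{-1}r$. In $(iii)$, a maximum point satisfies $Mt\ge a$ and $t\cdot(Mt-a)=0$, so $f(t)=\frac14t\cdot Mt$. Both claims now follow from $(i)$.
\end{proof}

Translating two groups of components apart and using $(i)$ with $t=\one$, we get
\begin{equation}\label{sub}
\C\le\C_I+\C_{I^c},\qquad 4\C\le\Lambda .
\end{equation}

\begin{lemma}\label{lip}
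$\C$ is a locally Lipschitz function of $\Theta$, and $\{\C<\Cd\}$ is open.
\end{lemma}
\begin{proof}
Let $u\in\cN(\Theta)$, $\|u\|^2\le\Lambda+1$ and $|\Theta'-\Theta|\le\eps$. By \eqref{holder}, $M_{\Theta'}(u)\one$ lies between $(1-C\eps)a(u)$ and $(1+C\eps)a(u)$. Lemma \ref{relax} with $t=(1-C\eps)^{-1}\one$ gives $u'\in\cN(\Theta')$ with $\|u'-u\|_4\lesssim\eps$ and $\E_{\Theta'}(u')-\E_\Theta(u)\lesssim\eps$. This proves the first claim.

Suppose $\Theta_n\to\Theta$ and $\C(\Theta_n)=\Cd(\Theta_n)$. Choose $u_n\in\cN(\Theta_n)$ with energy at most $\C(\Theta_n)+1/n$ and $\min_{i,j}\|u_{i,n}u_{j,n}\|_2<1/n$. Transferring $u_n$ to $\cN(\Theta)$ as above gives $\Cd(\Theta)=\C(\Theta)$.
\end{proof}

The following decay estimates are proved in the appendix. For upper bounds in more general systems, see \cite{ACS}.

\begin{lemma}\label{decay}
\begin{enumerate}
\item[$(i)$] If $U$ is a nonnegative critical point and $U_j\ne0$, then $U_j\sim\omega_j$.
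\item[$(ii)$] We have $\omega_i(y)^2\lesssim g_{ij}(y)\lesssim e^{-2\nu|y|}$ for every $0<\nu<\min\{\nu_i,\nu_j\}$. If $\lambda_i<\lambda_j$, then $g_{ij}\sim\omega_i^2$. If $\lambda_i=\lambda_j$, then $g_{ij}(y)/\omega_i(y)^2\to\infty$ as $|y|\to\infty$.
\item[$(iii)$] Let $u_n$ solve \eqref{sys} with off-diagonal couplings tending to $0$. Let $y_{j,n}$ be any points with $u_{j,n}(\cdot+y_{j,n})\to w_j$ in $H^1$ for all $j$. Then $u_{j,n}(\cdot+y_{j,n})/w_j\to1$ uniformly on $\R^N$.
\end{enumerate}
\end{lemma}

\subsection{Existence of ground states}
We use the standard decomposition of Palais--Smale sequences \cite{Li,BC}. If $u_n\ge0$ is bounded in $\cH$ and $\E'(u_n)\to0$, then
\begin{equation}\label{profiles}
u_n-\sum_{q=1}^pU^q(\cdot-y_n^q)\to0\quad\text{in }\cH,
\end{equation}
where the $U^q$ are nonzero nonnegative critical points and $|y_n^q-y_n^{q'}|\to\infty$ for $q\ne q'$. The scalar proof \cite[Chapter 8]{Wi} applies to systems. Indeed, if the remainder does not tend to $0$, Lions' lemma gives a nonzero weak limit of translates. This limit is a critical point, and subtracting it leaves a Palais--Smale sequence whose squared norm is smaller by a fixed amount.

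A {\bf minimal splitting} is a family $U^1,\dots,U^p$ of nonzero nonnegative critical points such that
\[
\sum_q\E(U^q)=\C,\qquad\bar a=\sum_qa(U^q)>0,\qquad\bar M=\sum_qM(U^q)\ \text{is invertible}.
\]
Its members are allowed to share components.

\begin{lemma}\label{split}
If $\C<\Cv$, every nonnegative minimizing sequence on $\cN$ satisfies \eqref{profiles} with a minimal splitting.
\end{lemma}
\begin{proof}
Let $(a(u_n),M(u_n))\to(\bar a,\bar M)$. Then $\bar a>0$ and $\bar M\one=\bar a$. If $\bar M$ had a nontrivial kernel, we could choose $z$ in it such that $t=\one+z\ge0$ has a zero entry. Then $\bar Mt=\bar a$ and $t\cdot\bar Mt=4\C$, so Lemma \ref{proj}$(i)$ would give $\Cv\le\C$. Hence $\bar M$ is invertible.

Suppose $\E'(u_n)h_n\to-\eta<0$ with $\|h_n\|=1$. For small $s>0$, the sequence $u_n+sh_n$ yields an admissible pair $(\bar a,\bar M)+O(s)$ with $r=O(s)$ and $f(\one)\le\C-\eta s+O(s^2)$. Lemma \ref{proj}$(ii)$ gives $\C\le\C-\eta s+O(s^2)$, which is absurd. So $\E'(u_n)\to0$ and \eqref{profiles} holds. Finally, $\E$, $a$ and $M$ are additive along \eqref{profiles}.
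\end{proof}

The next lemma says that attraction cannot dominate between two members of a minimal splitting.

\begin{lemma}\label{bind}
Let $U=U^q$ and $V=U^{q'}$, $q\ne q'$, belong to a minimal splitting. Put $V^R=V(\cdot-Re_1)$, $v_j=(U_j^2+(V_j^R)^2)^{1/2}$ and
\[
X_{ij}=\|U_iV_j^R\|_2^2,\qquad D_j=a_j(U)+a_j(V)-a_j(v).
\]
Then $D_j\ge0$, and for large $R$
\begin{equation}\label{binding}
\sum_jD_j+\sum_{i,j}\beta_{ij}^+X_{ij}\le2\sum_{i,j}\beta_{ij}^-X_{ij}.
\end{equation}
Moreover, $X_{ij}\sim g_{ij}(Re_1)$ if $U_i,V_j\ne0$, and $D_j\gtrsim R^{-N}e^{-\nu_jR}$ if $U_j,V_j\ne0$.
\end{lemma}
\begin{proof}
The estimate for $X_{ij}$ follows from Lemma \ref{decay}$(i)$. If $U_j$ or $V_j$ is zero, then $D_j=0$. Otherwise, with $\vartheta=\arctan(V_j^R/U_j)$,
\[
D_j=\int\frac{|U_j\nabla V_j^R-V_j^R\nabla U_j|^2}{v_j^2}=\int v_j^2|\nabla\vartheta|^2
\]
(cf.\ \cite[Theorem 7.8]{LL}). By dominated convergence, $D_j\to0$ as $R\to\infty$. On the cylinder $\{0\le x_1\le R,\ |x-x_1e_1|<1\}$ we have $v_j^2\gtrsim R^{1-N}e^{-\nu_jR}$. The angle $\vartheta$ is near $0$ on one end of the cylinder and near $\pi/2$ on the other, so the integral of $|\nabla\vartheta|^2$ there is $\gtrsim1/R$. This gives the lower bound for $D_j$.

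Add to $v$ the other members of the splitting, translated to infinity. We obtain the admissible pair
\[
a_j=\bar a_j-D_j,\qquad M_{ij}=\bar M_{ij}+\beta_{ij}(X_{ij}+X_{ji}).
\]
Let $\Pi_+$ be the left side of \eqref{binding} and $\Pi_-=\sum\beta_{ij}^-X_{ij}$. Then $f(\one)=\C-\frac12(\Pi_+-\Pi_-)$ and $|r|\lesssim\Pi_++\Pi_-$. Lemma \ref{proj}$(ii)$ gives $\Pi_+-\Pi_-\lesssim(\Pi_++\Pi_-)^2$. Since $\Pi_\pm\to0$, \eqref{binding} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)$ Openness is Lemma \ref{lip}. Let $\C<\Cd$, apply Lemma \ref{split} to a nonnegative minimizing sequence, and fix a slowest index $l$. Suppose two members have nonzero $l$-th component. Then the left side of \eqref{binding} is $\gtrsim R^{-N}e^{-\nu_lR}$, while the right side is $\lesssim e^{-3\nu_lR/2}$ by Lemma \ref{decay}$(ii)$. This is impossible. So exactly one member, say $U^1$, has nonzero $l$-th component. Since $\C<\Cd$,
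\[
\|U_l^1U_j^1\|_2=\lim\|u_{l,n}u_{j,n}\|_2>0\quad\text{for all }j.
\]
Hence $U^1\in\cN$ and $\E(U^1)\ge\C$. Therefore $p=1$, and $U^1$ is a ground state.

Let $u$ be any ground state. By Lemma \ref{split}, $M(u)$ is invertible. For $z\in\R^k$ write $zu=(z_ju_j)_j$, and let $Y=\{zu:z\in\R^k\}$. Since $\E'(u)=0$,
\begin{equation}\label{hess}
\sum_jz_j\G_j'(u)h=\E''(u)[zu,h]=-2\sum_{i,j}\beta_{ij}z_j\int u_j^2u_ih_i .
\end{equation}
In particular $\E''(u)[zu,zu]=-2z\cdot M(u)z$ is nondegenerate on $Y$. So $\cN$ is a manifold near $u$, and its tangent space $T$ is the $\E''(u)$-orthogonal complement of $Y$. By minimality $\E''(u)\ge0$ on $T$. As $\cH=T\oplus Y$, the formula for the index follows.

$(2)$ By Lemma \ref{lip} and Rademacher's theorem, for almost every $\Theta$ the function $\C$ is differentiable at $\Theta$ and $\det\Theta\ne0$. Fix such a $\Theta$ with a ground state $u$. If \eqref{hess} vanishes for all $h$, then $\sum_j\beta_{ij}z_ju_j^2\equiv0$ for all $i$, and so $z=0$. Thus the $\G_j'(u)$ are linearly independent. For any symmetric $H$, the implicit function theorem gives a $C^1$ curve $u_s\in\cN(\Theta+sH)$ with $u_0=u$. Since $\E'(u)=0$,
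\[
\C(\Theta+sH)\le\C(\Theta)-\frac s4\sum_{i,j}H_{ij}\|u_iu_j\|_2^2+o(s).
\]
Hence $\partial\C/\partial\beta_{ij}<0$ for all $i\le j$.

Suppose $\C=\Cd$. Then there are $i,j$ and a minimizing sequence with
\[
\|u_{i,n}u_{j,n}\|_2^2=o\big(\min\{a_i(u_n),a_j(u_n)\}\big).
\]
Indeed, if $\C=\Cv$ we take $i=j$ with $\|u_{j,n}\|_4\to0$; otherwise all $a_j(u_n)$ stay away from $0$. If $\Theta'$ differs from $\Theta$ only in $\beta_{ij}=\beta_{ji}$, then $M_{\Theta'}(u_n)\one=(1+o(1))a(u_n)$ entrywise. Lemma \ref{relax} gives $\C(\Theta')\le\C(\Theta)$. So $\partial\C/\partial\beta_{ij}=0$, a contradiction.

$(3)$ By Lemma \ref{split} it suffices to show that every minimal splitting has $p=1$. For then nonnegative minimizing sequences converge, after translations, to positive solutions, and cannot decouple. Suppose $p\ge2$.

Under \eqref{A}, choose a member $U$ with $U_l\ne0$ for a slowest index $l$, and any other member $V$. The left side of \eqref{binding} is $\gtrsim\omega_l(Re_1)^2$. No negative coupling involves a slowest index, so the right side is $\lesssim e^{-2\nu R}$ for some $\nu>\nu_l$. This is a contradiction.

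If all $\beta_{ij}\ge0$, then \eqref{binding} forces $\beta_{ij}X_{ij}=0$ for all $i,j$ and any two members. So different members have disjoint sets of nonzero components, with no edge between them. The attraction graph is then disconnected.
\end{proof}

\subsection{Ground states with Morse index $m$}
Let $\cP$ be the partition in Theorem \ref{blocks}. Let $\kappa$ be the maximum of $\beta_{ij}^+/(S_iS_j)$ over $i,j$ in different blocks ($\kappa=0$ if $m=1$). Then $\kappa\Lambda<1-\theta$. For $I,J\in\cP$ put
\[
\hat a_I=\|u_I\|^2,\qquad\hat M_{IJ}=\sum_{i\in I,\,j\in J}M_{ij}(u),\qquad A=\|u\|^2,
\]
and let $\cN_\cP=\{u:\hat a>0,\ \hat M\one=\hat a\}$, which contains $\cN$. By \eqref{holder}, $\hat M_{IJ}\le\kappa\hat a_I\hat a_J$ for $I\ne J$. So, whenever $\hat M\one=\hat a$,
\begin{equation}\label{pd}
t\cdot\hat Mt=\sum_I\hat a_It_I^2-\frac12\sum_{I,J}\hat M_{IJ}(t_I-t_J)^2\ge(1-\kappa A)\sum_I\hat a_It_I^2 .
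\end{equation}
In particular, under \eqref{W}, $M(u)$ is positive definite for every $u\in\cN$ with $\kappa\|u\|^2<1$. This includes all almost minimizers.

\begin{proof}[Proof of Theorem \ref{blocks}]
Let $c=\inf_{\cN_\cP}\E\le\C\le\Lambda/4$, and let $u=u_n$ be a minimizing sequence for $c$. Then $A\le\Lambda+o(1)$. From
\[
(1-\kappa A)\hat a_I\le\hat M_{II}\le\hat a_I^2/(4d_I)
\]
we see that $\hat a_I$ and $\hat M_{II}$ stay away from $0$. By \eqref{pd}, $\hat M$ is uniformly positive definite. We now let $t$ be constant on blocks. The formula in Lemma \ref{proj}$(ii)$, applied to $(\hat a,\hat M)$, gives a point of $\cN_\cP$ when $\one+\hat M^{-1}r>0$. As in Lemma \ref{split}, it follows that $\E'(u_n)\to0$.

We claim that no component tends to $0$ in $L^4$. For singleton blocks this is already shown. Fix a larger block $I$, and let $t^*$ maximize $f(t)=\E(t\star u)$ over $\{t\ge0:t_I=0\}$. Then $\frac14\hat a\cdot t^*=f(t^*)\le f(\one)=A/4$. If $t_J^*=0$ for some $J\ne I$, then $(\hat Mt^*)_J\le\kappa A\hat a_J<\hat a_J$, contradicting maximality. So $t^*\star u$ satisfies the constraints of all blocks $J\ne I$. Adding a distant almost optimizer for $d_I$ and projecting onto $\cN_\cP$, we get $c\le f(t^*)+d_I$.

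On the other hand, $f(\one)$ is the maximum of $f$. Varying the $I$-th entry of $t^*$ gives
\[
\E(u)\ge f(t^*)+\max_{s\ge0}\Big(\frac s2(1-\kappa A)\hat a_I-\frac{s^2}4\hat M_{II}\Big)=f(t^*)+\frac{(1-\kappa A)^2\hat a_I^2}{4\hat M_{II}} .
\]
Hence $(1-\kappa\Lambda)^2\hat a_I^2/(4\hat M_{II})\le d_I+o(1)$. If $\|u_{j,n}\|_4\to0$ for some $j\in I$, then $\hat M_{II}\le\hat a_I^2/(4d_{I\setminus\{j\}})+o(1)$. Therefore
\[
(1-\kappa\Lambda)^2d_{I\setminus\{j\}}\le d_I\le\theta^2d_{I\setminus\{j\}},
\]
contradicting $\kappa\Lambda<1-\theta$. The claim is proved.

So $(a(u_n),M(u_n))$ tends to an admissible pair with $M\one=a$, and Lemma \ref{proj}$(i)$ gives $\C=c$. Minimizing sequences for $\C$ are thus minimizing for $c$, and the claim yields $\C<\Cv$. A ground state minimizes $\E$ on $\cN_\cP$, and its matrix $\hat M$ is positive definite. The argument after \eqref{hess}, with $z$ constant on blocks, shows that its Morse index is $m$. The last assertion follows from Theorem \ref{main}.
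\end{proof}

\subsection{Nonexistence of ground states and small couplings}
We first record a comparison principle.

\begin{lemma}\label{compare}
Let $u$ be a ground state for $\Theta$ with $M(u)$ positive definite. Let $(a(u),\widetilde M)$ be admissible for $\Theta'$, with $\widetilde M\ge M(u)$ and $\widetilde M\ne M(u)$. Then $\C(\Theta')<\C(\Theta)$.
\end{lemma}
\begin{proof}
The corresponding functions satisfy $\widetilde f\le f$ on $[0,\infty)^k$ and $\widetilde f(\one)<f(\one)$. The function $f$ tends to $-\infty$ at infinity and has its only maximum at $\one$. So $\widetilde f$ attains a maximum, which is below $f(\one)=\C(\Theta)$. Now apply Lemma \ref{proj}$(iii)$.
\end{proof}

For a partition $\cP$, we write $\sum^\cP$ for the sum over pairs $i<j$ in different classes.

\begin{lemma}\label{expansion}
Let $\beta_{ij}=\delta_nb_{ij}^n$ for $i<j$, with $\delta_n\downarrow0$ and $b^n\to b$. Let $0\le u_n\in\cN$ satisfy $\E(u_n)\le\C+\delta_n^2$. Then there are points $y_n=(y_{j,n})_j$ such that $u_{j,n}(\cdot+y_{j,n})\to w_j$ in $H^1$ and $F_b(y_n)\to\Phi(b)$. Moreover,
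\[
\C=\sum_j\C_j-\frac{\delta_n}2\big(\Phi(b)+o(1)\big).
\]
If the $u_n$ are ground states, then for every partition $\cP$
\begin{equation}\label{cut}
\sum\nolimits^\cP M_{ij}(u_n)\ge-C\delta_n\sum\nolimits^\cP|M_{ij}(u_n)| .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{holder}, $M_{jj}=(1+O(\delta_n))a_j$ and $M_{jj}\le a_j^2/(4\C_j)$. Together with $\sum_ja_j\le\Lambda+o(1)$, this gives $a_j,M_{jj}\to4\C_j$. So $u_{j,n}$ is an optimizing sequence for $S_j$. Such sequences are compact up to translations \cite{Li}, and by \cite{K} the limit is a translate of $w_j$. This gives the points $y_{j,n}$.

Take $t_j=a_j/M_{jj}=1+O(\delta_n)$. By \eqref{pd},
\begin{align*}
\E(u_n)\ge\E(t\star u_n)&\ge\sum_j\C_j-\frac12\sum_{i<j}t_it_jM_{ij}\\
&=\sum_j\C_j-\frac{\delta_n}2\big(F_b(y_n)+o(1)\big).
\end{align*}
Lemma \ref{proj}$(ii)$, applied to $(w_j(\cdot-y_j))_j$, gives $\C\le\sum_j\C_j-\frac{\delta_n}2F_{b^n}(y)+O(\delta_n^2)$ uniformly in $y$. The two bounds prove the first assertions.

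For \eqref{cut}, translate the classes of $\cP$ infinitely far apart. The resulting admissible pair has $f(\one)=\C+\frac12\sum^\cP M_{ij}$ and $|r|\lesssim\sum^\cP|M_{ij}|\lesssim\delta_n$. Its matrix is close to ${\rm diag}(4\C_j)$. Now apply Lemma \ref{proj}$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
Condition \eqref{A} makes the graph connected, so the three cases are exclusive. Part $(1)$ is contained in Theorem \ref{blocks}.

For $(2)$, suppose $u$ is a ground state. The matrix $M(u)$ is positive definite: under \eqref{W} by \eqref{pd}, and for positive definite $\Theta$ because $t\cdot Mt=\int\sum\beta_{ij}(t_iu_i^2)(t_ju_j^2)$. Translate one connected component of the graph to infinity. This replaces some negative entries of $M(u)$ by $0$ and keeps the others. Lemma \ref{compare} gives $\C<\C$, a contradiction.

For existence in $(3)$, choose small attractive couplings and set the others equal to $0$. Then $\C<\Cd$ by Theorems \ref{blocks} and \ref{main}(3). By openness this persists when the zeros are replaced by small negative numbers.

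For nonexistence, choose a slowest index $l$ such that $J=\{j:\beta_{lj}<0\}\ne\emptyset$, and let $I=J^c$. Take $\beta_{li}=\delta$ for $i\in I\setminus\{l\}$, $\beta_{lj}=-\delta^2$ for $j\in J$, and $|\beta_{ij}|=\delta^3$ for the remaining pairs. Suppose ground states $u_n$ exist along $\delta=\delta_n\to0$. In Lemma \ref{expansion} we have $F_b(y)=\sum_{i\in I\setminus\{l\}}g_{li}(y_l-y_i)$, so $y_{i,n}-y_{l,n}$ is bounded for $i\in I$. Since $l$ is slowest, Lemma \ref{decay} gives $u_{i,n}\lesssim u_{l,n}$ on $\R^N$ for $i\in I$, uniformly in $n$. Then \eqref{cut} for $\cP=\{I,J\}$ yields
\[
\delta_n^2\sum_{j\in J}\|u_{l,n}u_{j,n}\|_2^2\lesssim\delta_n^3\sum_{j\in J}\|u_{l,n}u_{j,n}\|_2^2,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\cP$ be a partition with at least two classes. Let $F_{b,I}$ be the part of $F_b$ with $i,j\in I$, and put $\Phi_\cP(b)=\sum_{I\in\cP}\sup F_{b,I}$. Separating the classes shows $\Phi_\cP\le\Phi$. Let $e_\cP$ have entries $1$ on pairs in different classes and $0$ elsewhere. The Borel set
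\[
Z_\cP=\{b:\Phi(b)=\Phi_\cP(b),\ \ \Phi(b+\eps e_\cP)>\Phi_\cP(b)\text{ for all }\eps>0\}
\]
meets each line parallel to $e_\cP$ at most once, because $\Phi_\cP$ is constant on such lines. So it is a null set. Fix $b$ outside all the sets $Z_\cP$.

Let $y_n$ be a maximizing sequence for $F_b$. We may assume that each $y_{i,n}-y_{j,n}$ converges or tends to infinity. The convergent differences define a partition $\cP$. Suppose it has at least two classes. Then $\Phi(b)=\Phi_\cP(b)$, and the limit configuration of each class $I$ maximizes $F_{b,I}$. Since $b\notin Z_\cP$, there is $\eps>0$ such that
\begin{equation}\label{gap}
F_b(y)+\eps\sum\nolimits^\cP g_{ij}(y_i-y_j)\le\Phi(b)\quad\text{for all }y .
\end{equation}
In particular, $F_b$ does not attain its supremum.

Assume first that $F_b$ attains its supremum. By the above, every maximizing sequence has bounded differences. If $\C=\Cd$ along $\delta_n\to0$, we can choose $u_n$ in Lemma \ref{expansion} with $\min_{i,j}\|u_{i,n}u_{j,n}\|_2\to0$. But $\|u_{i,n}u_{j,n}\|_2^2=g_{ij}(y_{i,n}-y_{j,n})+o(1)$ stays away from $0$. Hence $\C<\Cd$ for small $\delta$, and a ground state exists.

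Assume next that the supremum is not attained, and that ground states $u_n$ exist along $\delta_n\to0$. The points $y_n$ of Lemma \ref{expansion} then define a partition $\cP$ with at least two classes. Moving them by $o(1)$, we may assume that each class is exactly a translate of its limit configuration. Then \eqref{gap} becomes
\[
\sum\nolimits^\cP(b_{ij}+\eps)\,g_{ij}(y_{i,n}-y_{j,n})\le0 .
\]
By Lemma \ref{decay}$(iii)$, $\|u_{i,n}u_{j,n}\|_2^2=(1+o(1))g_{ij}(y_{i,n}-y_{j,n})$. So \eqref{cut} gives
\[
\sum\nolimits^\cP(b_{ij}+o(1))\,g_{ij}(y_{i,n}-y_{j,n})\ge0 .
\]
Since $g_{ij}>0$, these inequalities are incompatible for large $n$.
\end{proof}

\section{The three-coupled system}

\subsection{Ground states with Morse index 3}
\begin{lemma}\label{hvz}
If \eqref{W} holds and $\C<\C_I+\C_{I^c}$ for all nonempty proper subsets $I$, then a ground state exists.
\end{lemma}
\begin{proof}
By Theorem \ref{blocks} and Lemma \ref{split} there is a minimal splitting. Suppose $p\ge2$. Assign each index $j$ to the first member with $U_j^q\ne0$, and let $I_q$ be the set of indices assigned to $U^q$. The set $I_1$ is nonempty, and it is proper because $\E(U^1)<\C$. By \eqref{pd}, $\E(t\star U^q)$ is a strictly concave function of the $t_j$ with $U_j^q\ne0$, and is maximal at $\one$. So Lemma \ref{proj}$(iii)$ gives $\C_{I_q}\le\E(U^q)$, where $\C_\emptyset=0$. By \eqref{sub}, $\C_{I_1}+\C_{I_1^c}\le\sum_q\E(U^q)=\C$, a contradiction. Hence $p=1$.
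\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\ell=\min\{\C_{12}+\C_3,\ \C_{13}+\C_2\}$, which does not depend on $\beta_{23}$. By \eqref{sub}, $\C\le\ell$. For $\beta_{23}\le0$ we have $\C_{23}=\C_2+\C_3$, so $\C_{23}+\C_1\ge\ell$. By Lemma \ref{hvz}, $\C<\ell$ implies existence.

Let $\beta_*$ be the infimum of those $\beta_{23}\le0$ for which a ground state exists. Theorems \ref{blocks} and \ref{main}, applied at $\beta_{23}=0$, show that $\beta_*<0$. If a ground state exists at $\beta'$, then Lemma \ref{compare} gives $\C<\ell$ for all $\beta_{23}\in(\beta',0]$. This proves the threshold property. The Morse index is given by Theorem \ref{blocks}. Theorems \ref{blocks} and \ref{main} also show that the subsystems $\{1,2\}$ and $\{1,3\}$ have ground states.

$(1)$ If $\lambda_1<\lambda_2$, then \eqref{A} holds. In the second case $\ell=\C_{13}+\C_2$. Suppose $\C=\ell$, and let $(U_1,U_3)$ be a ground state of the subsystem $\{1,3\}$. Then $(U_1,0,U_3)$ and $(0,w_2,0)$ form a minimal splitting, by \eqref{pd}. So \eqref{binding} gives $g_{12}(Re_1)\lesssim g_{23}(Re_1)$. This contradicts Lemma \ref{decay}$(ii)$, since $\lambda_1=\lambda_2<\lambda_3$. Hence $\C<\ell$ for every $\beta_{23}\le0$.

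$(2)$ Let $\sigma=\min\{\beta_{12},\beta_{13}\}$ and $\delta=\max\{\beta_{12},\beta_{13}\}\to0$. Below, $\{i,j\}=\{2,3\}$.

Let $(U_1,U_j)$ be a ground state of the subsystem $\{1,j\}$. By Lemma \ref{expansion} we may translate it so that $U_1\to w_1$. Complete it with $w_i$ and use Lemma \ref{proj}$(ii)$. For $|\beta_{23}|\le\sigma$ this gives
\[
\C\le\C_{1j}+\C_i-\tfrac12\beta_{1i}\big(g_{1i}(0)+o(1)\big)+C|\beta_{23}| .
\]
So $\C<\ell$ when $|\beta_{23}|/\sigma$ is small enough. This is the lower bound for $-\beta_*$.

For the upper bound, fix $K$ and suppose that ground states exist for $\beta_{23}=-K\sigma$ along a sequence with $\delta\to0$. The constants below do not depend on $K$. By the Riesz rearrangement inequality, $g_{1j}\le g_{1j}(0)$. Lemma \ref{expansion} gives
\begin{equation}\label{dom}
\beta_{12}g_{12}(y_1-y_2)+\beta_{13}g_{13}(y_1-y_3)\ge\max_{j=2,3}\beta_{1j}g_{1j}(0)-o(\delta).
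\end{equation}
So $\beta_{1j}g_{1j}(y_1-y_j)\gtrsim\delta$ for some $j$. If $\beta_{13}g_{13}(0)\le\tau\beta_{12}g_{12}(0)$, then \eqref{dom} shows that we can take $j=2$. It follows that $|y_1-y_j|\lesssim1$ and $\beta_{1j}\gtrsim\delta$, whence $\beta_{1i}\lesssim\sigma$. Now \eqref{cut} for the partition $\{1,j\},\{i\}$ and Lemma \ref{decay} give
\[
K\sigma\,g_{ji}(y_j-y_i)\lesssim\beta_{1i}\,g_{1i}(y_1-y_i)\lesssim\sigma\,g_{1i}(y_j-y_i).
\]
In each case listed in $(2)$ we have $\lambda_j\le\lambda_1$ or $\lambda_i<\lambda_1$. Either condition implies $g_{1i}\lesssim g_{ji}$, by Lemma \ref{decay}. Hence $K\le C$. So for $K>C$ and small $\delta$ there is no ground state at $\beta_{23}=-K\sigma$, which gives $-\beta_*\le K\sigma$.
\end{proof}

\subsection{Ground states with Morse index 2}
\begin{proof}[Proof of Theorem \ref{strong}]
\emph{Step 1: the level is small.} Let $\phi,\phi'$ be translates of a nonzero $C_c^\infty$ function, with disjoint supports. Put $v_2=\phi/\sqrt{\beta_{12}}$, $v_3=\phi'/\sqrt{\beta_{13}}$ and $v_1=v_2+v_3$. Lemma \ref{proj}$(i)$, with $t$ a fixed large multiple of $\one$, gives $\C\lesssim1/\widehat\beta$ uniformly in $\beta_{23}$. Call $u$ \emph{small} if $\|u\|^2\le\min_j\C_j$, and fix $\widehat\beta$ so large that $4\C<\min_j\C_j$. If $u$ is small and $M\one=a$, then \eqref{holder} and $M_{23}\le0$ give
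\begin{equation}\label{sm}
M_{jj}\le\tfrac14a_j,\qquad M_{12}\ge\tfrac34a_2,\qquad M_{13}\ge\tfrac34a_3,\qquad M_{12}+M_{13}\ge\tfrac34a_1 .
\end{equation}
So a nonzero small critical point has $U_1\ne0$ and $(U_2,U_3)\ne0$. We will also use the identity
\begin{equation}\label{det}
\det M=M_{33}\det M'-M_{11}M_{23}^2-M_{22}M_{13}^2+2M_{12}M_{13}M_{23},
\end{equation}
where $M'$ is the upper left $2\times2$ block.

\emph{Step 2: choice of $K$.} There is $K$ such that every small nonnegative critical point $(U_1,U_2,0)$ satisfies
\begin{equation}\label{pot}
\beta_{13}U_1^2-KU_2^2\le\lambda_3/2\quad\text{on }\R^N .
\end{equation}
Indeed, these critical points are bounded in $H^2$. If no $K$ worked, translates of them would converge locally uniformly to a small critical point with $U_1(0)>0=U_2(0)$. Then $U_2=U_3=0$, contrary to Step 1. We enlarge $K$ so that \eqref{pot} also holds with the indices $2$ and $3$ exchanged. Let $\beta_{23}<-K$.

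\emph{Step 3: $\C<\Cv$.} Otherwise some nonnegative minimizing sequence has a component tending to $0$ in $L^4$, hence in $H^1$. By \eqref{sm} and \eqref{holder}, $a_1(u_n)\gtrsim1$. So we may assume $u_{3,n}\to0$. Put $\phi_n=u_{3,n}/\|u_{3,n}\|_{\lambda_3}$, and let $(\bar a,\bar M)$ be the limit pair of $(u_{1,n},u_{2,n},\phi_n)$. Then
\[
\bar M(1,1,0)^T=\bar a,\qquad\bar M_{13}+\bar M_{23}=\bar a_3=1,\qquad\bar M_{12}\ge\tfrac34\max\{\bar a_1,\bar a_2\}>0 .
\]
In particular $\bar a>0$ and $\bar M_{22}>0$. By \eqref{sm}, $\det\bar M'<0$. By \eqref{det}, $\det\bar M<0$. Hence $(\bar M^{-1})_{33}>0$.

We claim that $(u_{1,n},u_{2,n})$ is a Palais--Smale sequence of the subsystem $\{1,2\}$. If not, we perturb these two components as in Lemma \ref{split}. We get an admissible pair $(a,M)=(\bar a,\bar M)+O(s)$ with $f(1,1,0)\le\C-\eta s+O(s^2)$, where $\eta>0$. Let $t=(t_1,t_2,0)$ solve the first two equations of $Mt=a$. Then
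\[
t=(1,1,0)+O(s),\qquad f(t)\le\C-\eta s+O(s^2),\qquad\rho:=a_3-(Mt)_3=O(s).
\]
If $\rho\le0$, Lemma \ref{proj}$(i)$ gives $\C\le f(t)$. If $\rho>0$, then $\tilde t=t+\rho M^{-1}e_3$ is positive and solves $M\tilde t=a$, so $\C\le f(\tilde t)=f(t)+O(s^2)$. Both are impossible for small $s$, and the claim follows.

Apply \eqref{profiles} to $(u_{1,n},u_{2,n})$. The profiles are small, they tend to $0$ at infinity, and their centres separate. So \eqref{pot} gives
\[
1=\lim\int(\beta_{13}u_{1,n}^2+\beta_{23}u_{2,n}^2)\phi_n^2\le\limsup\frac{\lambda_3}2\|\phi_n\|_2^2\le\frac12,
\]
a contradiction.

\emph{Step 4: conclusion.} By Lemma \ref{split} there is a minimal splitting. By Step 1, all its members have nonzero first component. If $p\ge2$, then Lemma \ref{bind} gives $R^{-N}e^{-\nu_1R}\lesssim e^{-2\nu R}$ for every $\nu<\min\{\nu_2,\nu_3\}$. This is false, because $\nu_1<2\min\{\nu_2,\nu_3\}$. So $p=1$, and we have a ground state $u$ with $M(u)$ invertible.

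By \eqref{sm} we may assume $M_{12}\ge\frac38a_1$. Then $M_{12}^2\ge\frac9{32}a_1a_2>M_{11}M_{22}$, and \eqref{det} gives $\det M(u)<0$. As the trace is positive, $M(u)$ has exactly two positive eigenvalues. By the argument after \eqref{hess}, the Morse index is $2$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{decay}}
Fix $j$, and write $\omega=\omega_j$. The triangle inequality gives $\omega(x)\omega(y)\le\omega(x+y)$. Hence
\begin{equation}\label{om}
\omega(x)\omega(y)\le\omega(x-y)\le\omega(y)/\omega(x).
\end{equation}
Let $\Gamma$ be the convolution kernel of $(-\Delta+\lambda_j)^{-1}$. It is positive and locally integrable, and $\Gamma\sim\omega$ for $|x|\ge1$. So $\Gamma\lesssim(1+\zeta)\omega$ for some $0\le\zeta\in L^1$. Put $\|\psi\|_\omega=\sup|\psi|/\omega$ and $\|h\|_*=\|h\|_1+\|h\|_\infty$. Since $\omega(x-\xi)\omega(\xi)\le\omega(x)$,
\begin{equation}\label{conv}
\|\Gamma*(h\psi)\|_\omega\le C\|h\|_*\|\psi\|_\omega .
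\end{equation}

$(i)$ We have $(-\Delta+\lambda_j)U_j=VU_j$ with $V=\sum_i\beta_{ij}U_i^2$. Let $h=V1_{\{|x|>L\}}$, so that $\|h\|_*\to0$ as $L\to\infty$. Let $\psi_0=\Gamma*1_{\{|x|<1\}}\sim\omega$. For large $L$, \eqref{conv} shows that $\psi=\psi_0+\Gamma*(h\psi)$ has a solution with $\psi\sim\omega$. On $\{|x|>L\}$ the functions $\psi$ and $U_j$ solve the same linear equation, with $V<\lambda_j$, and both tend to $0$ at infinity. The maximum principle gives $U_j\sim\psi$ there. On $\{|x|\le L\}$, $U_j$ is continuous and positive.

$(ii)$ By $(i)$, $g_{ij}(y)\sim\int\omega_j(x)^2\omega_i(x-y)^2dx$. By \eqref{om}, this lies between $\omega_i(y)^2\int\omega_i^2\omega_j^2$ and $\omega_i(y)^2\int\omega_j^2/\omega_i^2$. The last integral is finite if $\lambda_i<\lambda_j$. The exponential bound follows from $\omega_j(x)\omega_i(x-y)\le e^{-\nu|y|}e^{-(\nu_j-\nu)|x|}$. If $\lambda_i=\lambda_j$, Fatou's lemma gives
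\[
\liminf_{R\to\infty}\frac{g_{ij}(Re_1)}{\omega(Re_1)^2}\gtrsim\int\omega(x)^2e^{2\nu_jx_1}dx\gtrsim\int_1^\infty x_1^{-(N-1)/2}dx_1=\infty .
\]
Here we restricted the integral to $\{x_1>1,\ |x-x_1e_1|^2<x_1\}$, where $|x|-x_1\le\frac12$, and used $N\le3$. As $g_{ij}$ is radial, the claim follows.

$(iii)$ Let $v_n=u_{j,n}(\cdot+y_{j,n})$. Since $H^1\subset L^6$, the equation gives $(-\Delta+\lambda_j)(v_n-w_j)\to0$ in $L^2$. So $v_n\to w_j$ in $H^2$ and in $L^\infty$, and the same holds for every component. Hence
\[
h_n=\mu_j(v_n^2-w_j^2)+\sum_{i\ne j}\beta_{ij}u_{i,n}^2(\cdot+y_{j,n})
\]
satisfies $\|h_n\|_*\to0$. Also $\|w_j(v_n-w_j)\|_*\to0$. We have
\[
v_n-w_j=\Gamma*(h_nv_n)+\mu_j\Gamma*\big(w_j(v_n-w_j)\,w_j\big).
\]
By $(i)$, $\|v_n\|_\omega$ is finite for each $n$. So \eqref{conv} gives $\|v_n-w_j\|_\omega\le o(1)(\|v_n-w_j\|_\omega+\|w_j\|_\omega)$. Therefore $\|v_n-w_j\|_\omega\to0$. Since $w_j\sim\omega$, the proof is complete. \qed

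\end{document}
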